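\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\EE}{{\bf E}}
\newcommand{\GG}{{\bf G}}
\newcommand{\ee}{{\bf e}}
\newcommand{\calM}{\mathcal M}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\sfM}{\mathsf M}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{$E$-functions with prescribed values: order and singularities of the minimal differential equation}
\author{Claude}
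\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischler and Rivoal proved that finitely many values of $E$-functions can be interpolated by an $E$-function whose minimal differential equation is singular at an interpolation point only when the values prescribed there are linearly dependent. We determine all the orders and all the local exponents that the equation of an interpolating function can have. We prove that, in each order, its other non-zero singularities can be expelled from any given disc. For a single value they can be confined to any given open set, however small, although in the least order they cannot always be removed. The origin can be made non-singular exactly when the values are those of exponential polynomials. The method also applies to $G$-functions, and answers a question going back to André.
\end{abstract}

\section{Introduction}

We begin with Siegel's definition \cite{siegel}, viewing $\Qbar$ as a subfield of $\C$. An {\em $E$-function} is a series $f(x)=\sum_{n\geq0}a_nx^n/n!$ with algebraic coefficients such that:

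\smallskip
$(i)$ $f$ satisfies a non-trivial linear differential equation over $\Qbar(x)$;

\smallskip
$(ii)$ given $\varepsilon>0$, the moduli of the conjugates of $a_n$ and the least common denominator of $a_0,\ldots,a_n$ are at most $n!^\varepsilon$ for all large $n$.

\smallskip
\noindent If the bounds in $(ii)$ can be taken of the form $C^{n+1}$, then $f$ is a {\em strict} $E$-function and $\sum a_nx^n$ is a {\em $G$-function}. Our results on $E$-functions hold with either definition. We write $\EE$ for the ring of values of $E$-functions at algebraic points, and $\GG$ for the ring of finite values, at algebraic points, of analytic continuations of $G$-functions.

We follow the conventions of \cite{FR}. Put $\partial=d/dx$. An inhomogeneous equation is written $Ly=P_0$ with $L\in\Qbar[x,\partial]\setminus\{0\}$ and $P_0\in\Qbar[x]$; the case $P_0=0$ is allowed and is the homogeneous one. The coefficients of $L$ and $P_0$ are taken without common zero, and the {\em singularities} are the zeros of the leading coefficient of $L$. A singularity is {\em apparent} if all solutions are holomorphic there. The word {\em (in)homogeneous} signals a statement valid for both kinds of equations. The {\em order} of $f$ is that of its minimal homogeneous equation.

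\medskip

Throughout the paper $N,T\geq1$ are integers, $\alpha_1,\ldots,\alpha_N$ are distinct non-zero algebraic numbers, and $f$ is said to {\em interpolate} a family of numbers $\xi_{n,t}$ if
\begin{equation}\label{eqinterp}
f^{(t)}(\alpha_n)=\xi_{n,t}\qquad(1\leq n\leq N,\ 0\leq t<T).
\end{equation}
The main result of Fischler and Rivoal \cite[Theorem 4]{FR} is that any family $\xi_{n,t}\in\EE$ is interpolated by an $E$-function, of some order $\mu\geq T+1$, with the following properties. Its minimal homogeneous equation is singular at $\alpha_n$ exactly when $\xi_{n,0},\ldots,\xi_{n,T-1}$ are linearly dependent over $\Qbar$. Its minimal inhomogeneous equation has order $\mu-1$, and is singular at $\alpha_n$ exactly when $1,\xi_{n,0},\ldots,\xi_{n,T-1}$ are linearly dependent. In particular each $\xi\in\EE$ is the value at $1$ of an $E$-function whose minimal equation is not singular at $1$. They also prove \cite[Theorem 2]{FR} that a singularity at $0$ cannot be avoided when $\xi=J_0(\alpha)$, where $J_0$ is the Bessel function and $\alpha\in\Qbar^*$.

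These results leave the order undetermined, and they control the equation at finitely many points only. Our purpose is to remove both limitations. For a single value we can locate all the non-zero singularities, in every order that occurs at all.

\begin{theo}\label{thone}
Let $\xi\in\EE\setminus\Qbar$, and let $\mu(\xi)$ be the least order of an $E$-function taking the value $\xi$ at $1$. Let $\mu\geq\mu(\xi)$, and let $\Omega$ be any non-empty open subset of $\C$. Then there is an $E$-function $f$ of order $\mu$ such that $f(1)=\xi$ and all non-zero singularities of the minimal (in)homogeneous equation of $f$ lie in $\Omega\setminus\{1\}$.
\end{theo}

The general statement requires some notation. Let $B=\Qbar[x,1/x]$. By a {\em module} we mean a $B$-module of functions which is generated by finitely many $E$-functions and is stable under $\partial$. For $\alpha\in\Qbar^*$ we put $\calM(\alpha)=\{g(\alpha):g\in\calM\}$. The derivatives of an $E$-function $f$ generate a module $\langle f\rangle$, whose rank is the order of $f$ (see \S\ref{ssmod}).

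\begin{theo}\label{thmain}
Let $\xi_{n,t}\in\EE$ for $1\leq n\leq N$ and $0\leq t<T$.

\smallskip
\noindent $(i)$ Among the modules $\calM$ such that $\xi_{n,t}\in\calM(\alpha_n)$ for all $n,t$, there is a smallest one, $\calM_0$. Thus $\langle f\rangle\supset\calM_0$ for every interpolating $E$-function $f$. Every integer $\mu\geq\rk\calM_0$ is the rank of a module containing $\calM_0$.

\smallskip
\noindent $(ii)$ Let $\calM\supset\calM_0$ be a module of rank $\mu\geq1$. Put $q=\mu-1$ if $1\in\calM$, and $q=\mu$ otherwise. Let $\Omega=\{|x|>R\}$ with $R>0$ arbitrary; if $N=T=1$, then $\Omega$ may be any non-empty open subset of $\C$. There is an interpolating $E$-function $f$ such that $\langle f\rangle=\calM$ and:
\begin{itemize}
\item The minimal homogeneous equation of $f$ has order $\mu$. It is singular at $\alpha_n$ if, and only if, the $\xi_{n,t}$ with $t<\min(T,\mu)$ are linearly dependent over $\Qbar$.
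\item The minimal inhomogeneous equation of $f$ has order $q$. It is singular at $\alpha_n$ if, and only if, $1$ and the $\xi_{n,t}$ with $t<\min(T,q)$ are linearly dependent over $\Qbar$.
\item Every singularity of either equation, other than $0,\alpha_1,\ldots,\alpha_N$, lies in $\Omega$.
\end{itemize}
\end{theo}

The singularities that remain at the points $\alpha_n$ are present for every interpolating $f$ with $\langle f\rangle=\calM$. Taking for $\calM$ a module of rank greater than $T$ that contains $1$, and ignoring the last item, one recovers \cite[Theorem 4]{FR}. Theorem~\ref{thone} is the case $N=T=1$, and $\mu(\xi)=\rk\calM_0$. The possible local exponents can also be described completely.

\begin{coro}\label{coroexp}
Let $\mu\geq\max(1,\rk\calM_0)$ and let $\Sigma_1,\ldots,\Sigma_N$ be sets of $\mu$ non-negative integers. There is an interpolating $E$-function whose minimal homogeneous equation has set of exponents $\Sigma_n$ at $\alpha_n$ for every $n$ if, and only if, for all $n$ and all $t<T$,
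$$t\in\Sigma_n\iff \xi_{n,t}\notin\Span_{\Qbar}(\xi_{n,0},\ldots,\xi_{n,t-1}).$$
In this case, given $R$, the equation can be required to have no singularity in $0<|x|\leq R$ outside $\{\alpha_1,\ldots,\alpha_N\}$.
\end{coro}

At the origin there is an exact criterion, which contains the result of \cite{FR} on $J_0$. Let $\EE_{\exp}$ be the $\Qbar$-vector space spanned by the numbers $e^\beta$, $\beta\in\Qbar$.

\begin{theo}\label{thzero}
If some interpolating $E$-function satisfies an (in)homogeneous equation for which $0$ is an ordinary point or an apparent singularity, then all $\xi_{n,t}$ belong to $\EE_{\exp}$.

Conversely, if all $\xi_{n,t}$ belong to $\EE_{\exp}$, then $\calM_0$ is generated by functions $e^{\beta x}$. For every module $\calM$ generated by such functions, $f$ can be chosen in Theorem~\ref{thmain} so that neither of its minimal equations is singular at $0$.
\end{theo}

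One would like to take $\Omega=\emptyset$. This is impossible in the least order, already for a single value. For general data it is impossible in any bounded order.

\begin{prop}\label{propsharp}
$(i)$ Let $\tau\in\Qbar\setminus\Q(i)$ and $\xi=J_0(1)+\tau J_0'(1)$. Then $\mu(\xi)=2$, and the minimal homogeneous equation of any $E$-function $f$ of order $2$ with $f(1)=\xi$ has a non-zero singularity.

\smallskip
\noindent $(ii)$ Given integers $\mu,s\geq1$, there are $T$ and $\xi_0,\ldots,\xi_{T-1}\in\Q$ with the following property. If $f$ is an $E$-function of order at most $\mu$ and $f^{(t)}(1)=\xi_t$ for $t<T$, then its minimal homogeneous equation has more than $s$ singularities.
\end{prop}

\begin{Remark*}
Nor can $\Omega$ be arbitrary in general. A polynomial $f$ with $f(1)=1$ and $f'(1)=-1$ has a zero with real part greater than $1$, as one sees from $f'/f$, and this zero is a singularity of its minimal homogeneous equation.
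\end{Remark*}

We have not been able to decide what happens when the order is unrestricted.

\begin{Question}
Is every $\xi\in\EE$ the value at $1$ of an $E$-function, of whatever order, whose minimal homogeneous equation has no non-zero singularity?
\end{Question}

The motivation of \cite{FR} was a question on $G$-functions, due to André for the point $0$ and stated as open in \cite[Question 1]{FR}. Is every $\xi\in\GG$ the value at $1$ of a $G$-function satisfying a homogeneous equation that is non-singular at $0$, respectively at $1$? The answer is positive at both points, and the analogue of Theorem~\ref{thmain} involves no independence condition.

\begin{theo}\label{thG}
Let $R\geq\max(1,|\alpha_1|,\ldots,|\alpha_N|)$.

\smallskip
\noindent $(i)$ Any family $\xi_{n,t}\in\GG$ is interpolated by a $G$-function with radius of convergence greater than $R$, whose minimal (in)homogeneous equation has no singularity in $0<|x|\leq R$.

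\smallskip
\noindent $(ii)$ Any $\xi\in\GG$ is the sum of an absolutely convergent series $\sum a_n$, where $\sum a_nx^n$ is a $G$-function satisfying a homogeneous equation whose only possible singularity in $|x|\leq R$ is $1$.
\end{theo}

In $(ii)$ the radius of convergence may be equal to $1$; we do not know whether it can be made larger.

\medskip

As in \cite{FR}, we look for $f$ in the form $\sum S_ih_i$, with polynomials $S_i$ having prescribed jets. The main new step is Proposition~\ref{propdesing}, which clears a whole disc of apparent singularities while keeping these jets and the module fixed. Its proof adapts the approximation-and-correction method by which Gunning and Narasimhan \cite{GN} constructed holomorphic functions without critical points, and uses a Fredholm argument of Malgrange \cite{malgrange}. The existence of $\calM_0$ is a simple consequence of the André--Beukers theorem. The idea that Beukers' results attach invariants to a value, independently of the function that takes it, appears in \cite[\S2]{FR} and in \cite{notfield}.

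Theorem~\ref{thmain} and Corollary~\ref{coroexp} are proved in \S\ref{secmain}. The origin is treated in \S\ref{seczero}, Proposition~\ref{propsharp} in \S\ref{secsharp}, and $G$-functions in \S\ref{secG}.

\section{Non-zero singularities: proof of Theorem~\ref{thmain}}\label{secmain}

\subsection{Modules and linear dependence of values}\label{ssmod}

We rely on two known theorems. The first is due to André \cite[\S4]{andre}, and was extended to Siegel's definition by Lepetit \cite{lepetit}. The operator in it is the Fourier--Laplace transform of a Fuchsian operator, and its shape expresses the regularity of the latter at infinity.

\begin{theo}\label{thandre}
Every $E$-function is annihilated by an operator $x^r\partial^\nu+\sum_{j<\nu}b_j(x)\partial^j$, with $b_j\in\Qbar[x]$ of degree at most $r$, for which $0$ is at worst a regular singularity.
\end{theo}

Hence the derivatives of $f$ generate a finitely generated $B$-module $\langle f\rangle$. The minimal homogeneous operator of $f$ is a right factor of the above operator. So its non-zero singularities are apparent, $0$ is at worst a regular singularity, and its slopes at infinity are at most $1$. The last property means that, once the operator is made monic, its coefficients are bounded at infinity.

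The second theorem is due to Beukers \cite[Corollary 1.4]{beukers} in the strict case and to André \cite{andre2} in general.

\begin{theo}\label{thAB}
Let $h$ be a column vector of $E$-functions, linearly independent over $\Qbar(x)$, such that $h'=Ah$ for a matrix $A$ over $\Qbar(x)$. If $\alpha\in\Qbar^*$ is not a pole of $A$, the entries of $h(\alpha)$ are linearly independent over $\Qbar$.
\end{theo}

We shall also use the criteria deduced from it in \cite[Corollary 1 and Proposition 2]{FR}. Let the minimal homogeneous and inhomogeneous equations of an $E$-function $f$ have orders $\mu$ and $q$, and let $\alpha\in\Qbar^*$. The first equation is singular at $\alpha$ exactly when $f(\alpha),\ldots,f^{(\mu-1)}(\alpha)$ are linearly dependent over $\Qbar$. The second is singular at $\alpha$ exactly when $1,f(\alpha),\ldots,f^{(q-1)}(\alpha)$ are.

\medskip

Since $B$ is principal, a module $\calM$ is free. After multiplication by powers of $x$, a basis consists of $E$-functions. It forms a column vector $h$ with $h'=Ah$, where $A$ has entries in $B$. For a row vector $S$ of functions we put
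$$\nabla S=S'+SA,\qquad\mbox{so that}\qquad (Sh)^{(t)}=(\nabla^tS)\,h.$$
Sums and intersections of modules are modules.

\begin{lem}\label{lemmod}
Let $\calM$, $\calM'$ be modules and $\alpha\in\Qbar^*$.

\noindent $(i)$ If $\calM'\subset\calM$, then $\calM'$ is a direct summand of the $B$-module $\calM$. In particular they are equal if they have the same rank.

\noindent $(ii)$ We have $\dim_{\Qbar}\calM(\alpha)=\rk\calM$ and $(\calM\cap\calM')(\alpha)=\calM(\alpha)\cap\calM'(\alpha)$.
\end{lem}

\begin{proof}
$(i)$ It suffices to show that $\calM/\calM'$ is torsion-free. Its $(x-\gamma)$-primary part $\mathcal T$ is stable under $\partial$. Suppose $\mathcal T\neq0$, and let $k\geq1$ be least such that $(x-\gamma)^k\mathcal T=0$. Differentiating $(x-\gamma)^kg=0$ gives $k(x-\gamma)^{k-1}g=0$ for all $g\in\mathcal T$, a contradiction.

$(ii)$ The first equality is Theorem~\ref{thAB}. Apply it to $\calM$, $\calM'$, their sum and their intersection. Since $(\calM+\calM')(\alpha)=\calM(\alpha)+\calM'(\alpha)$, the two sides of the obvious inclusion $(\calM\cap\calM')(\alpha)\subset\calM(\alpha)\cap\calM'(\alpha)$ have the same dimension.
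\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}$(i)$]
There are $E$-functions $f_{n,t}$ with $f_{n,t}(\alpha_n)=\xi_{n,t}$, so the family of modules under consideration contains $\sum\langle f_{n,t}\rangle$. By Lemma~\ref{lemmod} this family is closed under intersection, and a member of least rank is contained in every other member. Finally, a module $\calM$ contains only finitely many functions $e^{\beta x}$. For any other $\beta\in\Qbar$, the module $\calM+Be^{\beta x}$ has rank $\rk\calM+1$, by Lemma~\ref{lemmod}$(i)$.
\end{proof}

The values at a point determine the exponents there.

\begin{lem}\label{lemexp}
Let $f\neq0$ be an $E$-function and $\alpha\in\Qbar^*$. The exponents at $\alpha$ of the minimal homogeneous equation of $f$ are the integers $t\geq0$ such that $f^{(t)}(\alpha)\notin\Span_{\Qbar}(f(\alpha),\ldots,f^{(t-1)}(\alpha))$.
\end{lem}

\begin{proof}
Write $f=Sh$, where $h$ is a basis of $\langle f\rangle$, of rank $\mu$. The vectors $S,\ldots,\nabla^{\mu-1}S$ are independent over $\Qbar(x)$, and the minimal equation expresses $\nabla^\mu S$ in terms of them. So $y\mapsto Sy$ is an isomorphism from the solutions of $y'=Ay$ onto those of the minimal equation. We have $(Sy)^{(t)}(\alpha)=(\nabla^tS)(\alpha)y(\alpha)$, with $y(\alpha)$ arbitrary. Hence some solution vanishes to order exactly $t$ if, and only if, $(\nabla^tS)(\alpha)$ is not in the span of the vectors $(\nabla^jS)(\alpha)$, $j<t$. These vectors are algebraic, and $c\mapsto c\,h(\alpha)$ is injective on $\Qbar^\mu$ by Theorem~\ref{thAB}.
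\end{proof}

\subsection{Desingularization in a disc}\label{ssdesing}

In this subsection $q\geq0$, and $A$ is any square matrix of size $q+1$ over $\Qbar(x)$ whose last row is zero. We keep the notation $\nabla S=S'+SA$, and put $\ee=(0,\ldots,0,1)$, so that $\nabla\ee=0$. Let $\sfM(S)$ be the matrix with rows $S,\nabla S,\ldots,\nabla^{q-1}S,\ee$, and let
$$V(S)=\det\sfM(S),\qquad W(S)=\det(S,\nabla S,\ldots,\nabla^qS).$$
When $V(S)\neq0$, functions $a_j=a_j(S)$ and $u=u(S)$ are defined by
\begin{equation}\label{eqS}
\nabla^qS=\sum_{j=0}^{q-1}a_j\nabla^jS+u\,\ee,
\end{equation}
and then $W(S)=u(S)V(S)$. Neither $V(S)$ nor the $a_j(S)$ depend on the last entry of $S$.

These determinants govern the singularities as follows. Let $h={}^t(h_1,\ldots,h_q,1)$ be a solution of $h'=Ah$ with entries independent over $\Qbar(x)$. Let $S\in\Qbar[x]^{q+1}$ satisfy $V(S)\neq0$, and put $f=Sh$. The minimal inhomogeneous equation of $f$ is then $y^{(q)}-\sum a_jy^{(j)}=u$, up to clearing denominators. If $u=0$ this is also the minimal homogeneous equation. If $u\neq0$, the latter has order $q+1$ and is obtained by applying $\partial-u'/u$. By Cramer's rule, at a point that is not a pole of $A$:
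\begin{equation}\label{eqcramer}
\begin{array}{l}
\mbox{the inhomogeneous equation is non-singular where $V(S)$ does not vanish;}\\
\mbox{if $u\neq0$, the homogeneous one is non-singular where $W(S)$ does not vanish.}
\end{array}
\end{equation}

\begin{prop}\label{propdesing}
Let $D$ be a closed disc, and $Z$ a non-empty finite set of algebraic points of $D$ containing all poles of $A$ in $D$. Put $P=\prod_{z\in Z}(x-z)$. Let $m\geq0$, and let $S_0\in\Qbar[x]^{q+1}$ satisfy $V(S_0)\neq0$. Then there exists $S\in\Qbar[x]^{q+1}$ with $S\equiv S_0\bmod P^m$ such that $V(S)$ and $W(S)$ have no zero in $D\setminus Z$.
\end{prop}

\begin{proof}
We first construct a holomorphic $S$ with these properties, by forcing the coefficients of \eqref{eqS} to have no poles outside $Z$. We then approximate it.

Adding $P^mx^k\ee$ to $S_0$ adds $(\partial^q-\sum a_j(S_0)\partial^j)(P^mx^k)$ to $u(S_0)$, and this is non-zero for some $k$. So we may assume that $u_0:=u(S_0)$ is not zero. From now on we are free to increase $m$.

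Let $\Delta\supset D$ be an open disc in which $A$ has no pole outside $Z$. Choose a Jordan domain $U$ with smooth boundary such that $Z\subset U$, $\overline U\subset\Delta$, and $V(S_0)$ and $u_0$ have no zero in $\overline U\setminus Z$. A thin neighbourhood of a suitable simple arc through the points of $Z$ will do. Let $\calA^k$ be the Banach algebra of holomorphic functions on $U$ whose derivatives of order at most $k$ extend continuously to $\overline U$.

\medskip
\noindent{\em Step 1: a map between Banach spaces.} Write $\sfM_0=\sfM(S_0)$ and $\calL=\nabla^q-\sum a_j(S_0)\nabla^j$, so that $\calL S_0=u_0\ee$. For $X\in(\calA^q)^{q+1}$ put
$$S=S_0+P^mX,\qquad E(X)=(\sfM(S)-\sfM_0)\sfM_0^{-1}.$$
Choose $c\geq1$ such that $A$, $\sfM_0^{-1}$, $1/u_0$ and the $a_j(S_0)$ become holomorphic on $\overline U$ after multiplication by $P^c$, and take $m>(q+3)c$. Then the entries of
$$E(X),\qquad \calL(P^mX)\sfM_0^{-1},\qquad u_0^{-1}\calL(P^mX)\sfM_0^{-1}$$
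are linear differential expressions in $X$, of order at most $q$, whose coefficients are holomorphic on $\overline U$ and vanish on $Z$.

Let ${\bf a}(S)=(a_0(S),\ldots,a_{q-1}(S),u(S))$, so that \eqref{eqS} reads $\nabla^qS={\bf a}(S)\sfM(S)$. Since $\nabla^qS-{\bf a}(S_0)\sfM(S)=\calL(P^mX)$ and $\sfM(S)=(I+E(X))\sfM_0$, we obtain
\begin{equation}\label{eqdiff}
{\bf a}(S)-{\bf a}(S_0)=\calL(P^mX)\,\sfM_0^{-1}\,(I+E(X))^{-1}.
\end{equation}
It follows that
$$\Psi(X)=\Big(a_0(S)-a_0(S_0),\ \ldots,\ a_{q-1}(S)-a_{q-1}(S_0),\ \log\frac{u(S)}{u_0}\Big)$$
defines an analytic map from a neighbourhood of $0$ in $(\calA^q)^{q+1}$ to $(\calA^0)^{q+1}$, with $\Psi(0)=0$. The same formulas show that, for any $X$ holomorphic near $Z$, small or not,
\begin{equation}\label{eqorders}
\mbox{$V(S)/V(S_0)$ and $W(S)/W(S_0)$ take the value $1$ at each point of $Z$.}
\end{equation}

By \eqref{eqdiff}, the differential of $\Psi$ at $0$ is
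$$X\longmapsto X^{(q)}C+(\mbox{terms of order}<q),\qquad C=P^m\,\sfM_0^{-1}\,{\rm diag}(1,\ldots,1,1/u_0).$$
This operator is Fredholm. Indeed, $\partial^q:\calA^q\to\calA^0$ is onto and has finite-dimensional kernel. The matrix $C$ is holomorphic on $\overline U$ and invertible on $\overline U\setminus Z$. So multiplication by $C$ is injective, and its image contains $P^{m'}(\calA^0)^{q+1}$ for some $m'$ and therefore has finite codimension. The terms of lower order form a compact operator, by Ascoli's theorem.

\medskip
\noindent{\em Step 2: a holomorphic solution.} Write
$$a_j(S_0)=r_j+k_j\quad(0\leq j<q),\qquad u_0=r_q\exp(k_q),$$
where $k=(k_0,\ldots,k_q)\in(\calA^0)^{q+1}$, the $r_j$ are rational functions with no finite pole outside $Z$, and $r_q$ has no zero outside $Z$. This is possible because $\overline U$ is simply connected.

Polynomials are dense in $\calA^0$, by Mergelyan's theorem. Hence there is a finite-dimensional space $F$ of polynomial vectors which, together with the image of $d\Psi(0)$, spans $(\calA^0)^{q+1}$. The map $(X,\varphi)\mapsto\Psi(X)+\varphi$, with $\varphi\in F$, has a surjective differential at $(0,0)$ with finite-dimensional kernel. By the implicit function theorem its image contains a neighbourhood of $0$. Taking a polynomial vector $p$ close enough to $k$, we can thus solve $\Psi(X)+\varphi=p-k$.

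For this $X$, the vector $k+\Psi(X)=p-\varphi$ is polynomial. Consequently $a_j(S)-r_j$ is a polynomial for each $j<q$, and $u(S)/r_q$ is the exponential of a polynomial. So $S$ satisfies, on $U\setminus Z$, a linear system \eqref{eqS} whose coefficients are holomorphic in $\Delta\setminus Z$, and in which $u$ has no zero in $\Delta\setminus Z$. Therefore $S$ can be continued along every path in $\Delta\setminus Z$. The continuation is single-valued, because every loop in $\Delta\setminus Z$ can be deformed into $U\setminus Z$. Thus $S=S_0+P^mX$ with $X$ holomorphic in all of $\Delta$.

If $q=0$ then $V(S)=1$. If $q\geq1$, Eq.~\eqref{eqS} gives $V(S)'=(a_{q-1}-{\rm tr}\,A)V(S)$, and $V(S)$ is not identically zero by \eqref{eqorders}. In both cases $V(S)$, and hence $W(S)=uV(S)$, has no zero in $\Delta\setminus Z$.

\medskip
\noindent{\em Step 3: approximation.} Choose $X_l\in\Qbar[x]^{q+1}$ tending to $X$ uniformly on compact subsets of $\Delta$, and put $S_l=S_0+P^mX_l$. By \eqref{eqorders} the quotients $V(S_l)/V(S)$ and $W(S_l)/W(S)$ are holomorphic in $\Delta$. They tend to $1$ uniformly on a circle of $\Delta$ surrounding $D$, hence on $D$ by the maximum principle. So $S_l$ has the required properties for large $l$.
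\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thmain}}\label{sscompl}

By Lemma~\ref{lemmod}$(i)$, $\calM\cap B$ is equal to $B$ or to $0$. So $\calM+B$ has rank $q+1$, and it has a basis $h={}^t(h_1,\ldots,h_q,1)$ of $E$-functions. If $1\notin\calM$, we take for $h_1,\ldots,h_q$ a basis of $\calM$. The matrix $A$ such that $h'=Ah$ has entries in $B$ and last row zero, as in \S\ref{ssdesing}.

\medskip

For each $n$ we extend the data, choosing successively $\xi_{n,t}\in\calM(\alpha_n)$ for $T\leq t<T+\mu$. Let $H_t$ be the $\Qbar$-span of $\xi_{n,0},\ldots,\xi_{n,t-1}$. We take $\xi_{n,t}$ outside $H_t+\Qbar$ if this is possible; failing that, outside $H_t$ if this is possible; and arbitrarily otherwise. The spaces $\calM(\alpha_n)$ and $\calM(\alpha_n)+\Qbar$ have dimensions $\mu$ and $q+1$. Therefore:
\begin{itemize}
\item[$(a)$] the $\xi_{n,t}$ with $t<T+\mu$ span $\calM(\alpha_n)$;
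\item[$(b)$] the $\xi_{n,t}$ with $t<\mu$ are independent if, and only if, those with $t<\min(T,\mu)$ are;
\item[$(c)$] $1$ and the $\xi_{n,t}$ with $t<q$ are independent if, and only if, $1$ and those with $t<\min(T,q)$ are.
\end{itemize}
Write $\xi_{n,t}=c_{n,t}h(\alpha_n)$ with $c_{n,t}\in\Qbar^{q+1}$. This vector is unique by Theorem~\ref{thAB}, and its last entry is zero if $1\notin\calM$. Since $\nabla^tS$ is the sum of $S^{(t)}$ and of terms involving lower derivatives, the conditions
\begin{equation}\label{eqjets}
(\nabla^tS)(\alpha_n)=c_{n,t}\qquad(1\leq n\leq N,\ 0\leq t<T+\mu)
\end{equation}
amount to prescribing algebraic jets of $S$. They are satisfied by some $S_0\in\Qbar[x]^{q+1}$.

We claim that $V(S_0)\neq0$. Otherwise $\ee$ and all the $\nabla^tS_0$ would lie in a $\Qbar(x)$-subspace of dimension at most $q$. This is impossible, since by $(a)$ their values at $\alpha_1$ span $\Qbar^{q+1}$.

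\medskip

Suppose first that $\Omega=\{|x|>R\}$; we may assume that $R\geq|\alpha_n|$ for all $n$. Apply Proposition~\ref{propdesing} with $D=\{|x|\leq R\}$, $Z=\{0,\alpha_1,\ldots,\alpha_N\}$ and $m=T+\mu$. We obtain $S$ satisfying \eqref{eqjets} such that $V(S)$ and $W(S)$ have no zero in $D\setminus Z$. If $1\notin\calM$, we replace the last entry of $S$ by $0$. As $A$ is then block diagonal, this preserves \eqref{eqjets} and $V(S)$, and makes $u(S)=0$.

The $E$-function $f=Sh$ belongs to $\calM$, and $f^{(t)}(\alpha_n)=\xi_{n,t}$ for $t<T+\mu$. By the discussion preceding \eqref{eqcramer}, its minimal equations have orders $\mu$ and $q$. Hence $\langle f\rangle=\calM$ by Lemma~\ref{lemmod}$(i)$. By \eqref{eqcramer}, neither equation has a singularity in $D\setminus Z$. The assertions about the points $\alpha_n$ follow from $(b)$, $(c)$ and the criteria recalled in \S\ref{ssmod}.

\medskip

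Now let $N=T=1$, and let $\Omega$ be any non-empty open set. Choose a disc $\{|x-\gamma|<\varepsilon\}\subset\Omega$ with algebraic centre, containing neither $0$ nor $\alpha_1$. In the variable $w=1/(x-\gamma)$, its complement in the Riemann sphere is $D=\{|w|\leq1/\varepsilon\}$. The matrix of the system becomes $(dx/dw)A$, and $V$, $W$ are multiplied by powers of $dx/dw=-w^{-2}$.

Choose $S_0\in\Qbar[w]^{q+1}$ satisfying \eqref{eqjets}; as above, $V(S_0)\neq0$. Apply Proposition~\ref{propdesing} in the variable $w$, with $m=T+\mu$, where $Z$ consists of the points $x=\infty$, $x=0$ and $x=\alpha_1$. This gives $S\in\Qbar[w]^{q+1}$ satisfying \eqref{eqjets}, of degree $d$ say, such that $V(S)$ and $W(S)$ have no zero $x$ outside $\Omega\cup\{0,\alpha_1\}$. Again we replace its last entry by $0$ if $1\notin\calM$. Put
$$\phi=\Big(\frac{x-\gamma}{\alpha_1-\gamma}\Big)^d,\qquad f=\phi Sh.$$
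Then $\phi S\in\Qbar[x]^{q+1}$ and $f(\alpha_1)=\xi_{1,0}$. Moreover $V(\phi S)=\phi^qV(S)$ and $W(\phi S)=\phi^{q+1}W(S)$. For each $t\leq T+\mu$, the numbers $f(\alpha_1),\ldots,f^{(t-1)}(\alpha_1)$ span the same space as $\xi_{1,0},\ldots,\xi_{1,t-1}$, by Leibniz' formula. The conclusion follows as before. \qed

\begin{proof}[Proof of Corollary~\ref{coroexp}]
The condition is necessary by Lemma~\ref{lemexp}. Assume that it holds, and let $\calM\supset\calM_0$ have rank $\mu$. Take $T'\geq T$ larger than all elements of the sets $\Sigma_n$. Since $\dim\calM(\alpha_n)=\mu$, we can choose $\xi_{n,t}\in\calM(\alpha_n)$, for $T\leq t<T'$, outside the span of the preceding values exactly when $t\in\Sigma_n$. Apply Theorem~\ref{thmain} to these longer data and to $\calM$. By Lemma~\ref{lemexp}, the $\mu$ exponents at $\alpha_n$ are the elements of $\Sigma_n$.
\end{proof}

\section{Proof of Theorem~\ref{thzero}}\label{seczero}

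We use Halphen's theorem (see \cite{GUW}): if a monic linear differential operator has rational coefficients bounded at infinity, and all its solutions are meromorphic in $\C$, then these solutions are linear combinations of functions $r(x)e^{\beta x}$ with $r\in\C(x)$ and $\beta\in\C$.

Let $f\neq0$ be an interpolating $E$-function satisfying an equation $L_0y=P_0$ whose solutions are all holomorphic at $0$. Then $f$ also satisfies a homogeneous equation with this property: if $P_0\neq0$, the solutions of $(P_0\partial-P_0')L_0y=0$ form the space $\C f+\ker L_0$. So all solutions of the minimal homogeneous operator $L$ of $f$ are holomorphic at $0$. By Theorem~\ref{thandre} they are entire, and Halphen's theorem applies to $L$.

Write $f=\sum r_j(x)e^{\beta_jx}$ with distinct $\beta_j$ and non-zero $r_j\in\C(x)$. Each term is a solution of $L$, so each $r_j$ is a polynomial. Thus $f$ is annihilated by an operator with constant coefficients. The monic one of least order has algebraic coefficients, since the Taylor coefficients of $f$ are algebraic. It follows that $\beta_j\in\Qbar$ and $r_j\in\Qbar[x]$, whence $\xi_{n,t}\in\EE_{\exp}$.

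\medskip

Conversely, if all $\xi_{n,t}$ lie in $\EE_{\exp}$, then $\calM_0$ is contained in a finite sum of modules $Be^{\beta x}$. Suppose that $\sum p_\beta e^{\beta x}\in\calM_0$, with $p_\beta\in B$ and $p_{\beta_0}\neq0$. Multiplying by a power of $x$ and applying high powers of $\partial-\beta$ for $\beta\neq\beta_0$, we find a non-zero element of $Be^{\beta_0x}$ in $\calM_0$. Then $e^{\beta_0x}\in\calM_0$ by Lemma~\ref{lemmod}$(i)$. So $\calM_0$ is generated by exponentials.

If $\calM$ is generated by exponentials, take $h={}^t(e^{\beta_1x},\ldots,e^{\beta_qx},1)$ in \S\ref{sscompl}, so that $A$ is constant. In addition to \eqref{eqjets}, require that $(\nabla^tS_0)(0)$, $0\leq t\leq q$, be the standard basis of $\Qbar^{q+1}$. Since $m>q$ and the point $x=0$ belongs to $Z$, the vector $S$ given by Proposition~\ref{propdesing} satisfies $V(S)(0)=W(S)(0)=1$. The rest of the construction is unchanged, and by \eqref{eqcramer} neither minimal equation of $f$ is singular at $0$. \qed

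\begin{Remark*}
Bessel's equation $xy''+y'+xy=0$ is irreducible over $\C(x)$, its Galois group being ${\rm SL}_2$ \cite{kolchin}. So for $\alpha\in\Qbar^*$, the smallest module attached to the value $J_0(\alpha)$ at $1$ is $\langle J_0(\alpha x)\rangle$, which contains no exponential. This recovers \cite[Theorem 2]{FR}.
\end{Remark*}

\section{Proof of Proposition~\ref{propsharp}}\label{secsharp}

$(i)$ The numbers $J_0(1)$ and $J_0'(1)$ are linearly independent over $\Qbar$, so $\xi\neq0$. By irreducibility, $\calM_0=\langle J_0\rangle$ and $\mu(\xi)=2$. If $f$ has order $2$ and $f(1)=\xi$, then $\langle f\rangle=\langle J_0\rangle$. Hence $f=aJ_0+bJ_0'$ with $a,b\in B$, $a(1)=1$ and $b(1)=\tau$. As in the proof of Lemma~\ref{lemexp}, $y\mapsto ay+by'$ maps the solutions of Bessel's equation, actual or formal, isomorphically onto those of the minimal operator $L$ of $f$.

Suppose that $L$ has no non-zero singularity. By \S\ref{ssmod}, once made monic it has the form
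$$L=\partial^2+\Big(p_0+\frac{p_1}x\Big)\partial+r_0+\frac{r_1}x+\frac{r_2}{x^2}.$$
It has formal solutions $e^{\pm ix}x^{\nu_\pm}(1+O(1/x))$ at infinity, with $\nu_\pm\in\frac12+\Z$. Substituting them gives $p_0=0$, $r_0=1$ and $r_1=\mp i(2\nu_\pm+p_1)$, so that $p_1\in\Z$ and $r_1\in i\Z$. The exponents at $0$ are integers, and $r_2$ is their product. Thus $L$ is defined over $\Q(i)$.

The power series solutions of $L$ are the multiples of $f$, because any other solution involves $f\log x$. So for $\sigma\in{\rm Gal}(\Qbar/\Q(i))$, acting on coefficients, we have $f^\sigma=\lambda f$ with $\lambda$ constant. This means that $a^\sigma=\lambda a$ and $b^\sigma=\lambda b$. Evaluating at $1$ gives $\lambda=1$ and $\sigma(\tau)=\tau$. Hence $\tau\in\Q(i)$, a contradiction.

\medskip

$(ii)$ Let $\xi_t\in\Q$ be the $t$-th derivative at $1$ of $g(x)=\tan(x-1)$. Consider the finite-dimensional space of operators of order at most $\mu$ with polynomial coefficients of degree at most $\mu s$. Let $K_T$ be the subspace of those $L$ for which $Lg=O((x-1)^{T-\mu})$. The $K_T$ decrease, and their intersection is $0$ since $g$ has infinitely many poles. So $K_T=0$ for some $T>\mu$.

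Suppose that $f$ has order at most $\mu$, that $f^{(t)}(1)=\xi_t$ for $t<T$, and that its minimal operator $L$ has at most $s$ singularities. These are all regular, so the leading coefficient of $L$ has degree at most $\mu s$. The same bound holds for the other coefficients, by the condition at infinity recalled in \S\ref{ssmod}. Thus $L$ is a non-zero element of $K_T$, which is absurd. \qed

\section{Values of $G$-functions: proof of Theorem~\ref{thG}}\label{secG}

\subsection{Values and distant singularities}

We need two known facts. First, every $\xi\in\GG$ is the value at $1$ of a $G$-function with radius of convergence greater than $1$ \cite[Theorem 1]{gvalues}. The second is the André--Chudnovsky--Katz theorem, in the form stated in \cite[\S4.1]{gvalues}. The minimal operator of a $G$-function is Fuchsian with rational exponents. At each $s\in\Qbar$ it has a basis of solutions which are finite sums of terms $(s-x)^\nu\log^j(s-x)\,g(s-x)$, with $\nu\in\Q$ and $g$ a $G$-function; at an ordinary point one can take $\nu=j=0$. In particular, the Wronskian of such a basis is a constant times a product of rational powers of linear factors. The constant is algebraic, as the leading term at $s$ shows.

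For $R\geq1$, let $B_R$ be the ring of elements of $\Qbar(x)$ with no pole in $0<|x|\leq R$. It is principal and stable under $\partial$. Let $\calG_R$ be the set of $G$-functions whose derivatives generate a finitely generated $B_R$-module, that is, which satisfy a homogeneous equation without singularity in $0<|x|\leq R$. This is a $\Qbar$-algebra stable under $\partial$, and its elements have radius of convergence greater than $R$. Let $\GG_R$ be the $\Qbar$-algebra of their values at $1$.

The next lemma comes from the method of connection constants of \cite{gvalues}, keeping track of the singularities of the equations as well as of the radii of convergence.

\begin{lem}\label{lemG}
We have $\GG_R=\GG$ for every $R\geq1$.
\end{lem}

\begin{proof}
If $g$ is a $G$-function and $a\in\Qbar$ is small enough, then $g(ax)\in\calG_R$, so that $g(a)\in\GG_R$. In particular $\GG_R$ contains the logarithms of non-zero algebraic numbers, since each of them equals $k\log(1+a)$ with $k$ a large integer and $a\in\Qbar$ small.

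Let $\xi=g(1)$, where $g\neq0$ is a $G$-function with radius of convergence greater than $1$. Let $L$ be its minimal operator, of order $\mu$, and put ${\bf g}={}^t(g,\ldots,g^{(\mu-1)})$. Let $F$ be the Wronskian matrix of a basis of solutions at $1$ as above. Choose a rational $b<1$ close to $1$ and a small rational $a>0$, both ordinary points of $L$. By the first paragraph, $F(b)$ and ${\bf g}(a)$ have entries in $\GG_R$. Since $\det F(b)\in\Qbar^*$, so does $F(b)^{-1}$.

For an ordinary algebraic point $s$, let $Y_s$ be the fundamental matrix of the companion system of $L$ with $Y_s(s)=I$. Its entries are $G$-functions of $x-s$. If $s'\in\Qbar$ and $R|s'-s|$ is less than the distance from $s$ to the singularities of $L$, then the entries of $Y_s(s+(s'-s)x)$ belong to $\calG_R$. So those of $Y_s(s')$ belong to $\GG_R$.

Join $a$ to $b$ by a path in the open unit disc avoiding the singularities of $L$, and cover it by finitely many such steps. It follows that ${\bf g}(b)$, and hence $\varpi=F(b)^{-1}{\bf g}(b)$, has entries in $\GG_R$. Finally ${\bf g}=F\varpi$ on $[b,1)$. Comparing the constant terms in the expansions at $1$, we see that $g(1)$ is a $\Qbar$-linear combination of the entries of $\varpi$. Thus $\xi\in\GG_R$. The other inclusion is trivial.
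\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thG}}

$(i)$ By Lemma~\ref{lemG}, applied with $R/|\alpha_n|$, there are $g_{n,t}\in\calG_R$ such that $g_{n,t}(\alpha_n)=\xi_{n,t}$. Put $d=T+2$ and fix an integer $\rho>R$. Let $\calM'$ be the $B_R$-module generated by the functions $(1-x/\rho)^{j/d}$, $0\leq j<d$; it has rank $d$ and contains $1$. Let $\calM$ be the $B_R$-module generated by $\calM'$ and all derivatives of the $g_{n,t}$, and let $q+1$ be its rank.

Both modules are stable under $\partial$, and the proof of Lemma~\ref{lemmod}$(i)$ is valid over $B_R$. So $B_R$ and $\calM'$ are direct summands of $\calM$. In particular $\calM$ has a basis $h={}^t(h_1,\ldots,h_q,1)$, which we may take in $\calG_R$ after multiplying the $h_j$ by powers of $x$. We have $h'=Ah$, where $A$ has entries in $B_R$.

The elements of $\calM'$ take algebraic values at $\alpha_n$. Hence the kernel of the map $c\mapsto c\,h(\alpha_n)$, defined on $\Qbar^{q+1}$, has dimension at least $d-1=T+1$. Its image contains the $\xi_{n,t}$. We can therefore choose successively $c_{n,0},\ldots,c_{n,T-1}$ so that $c_{n,t}h(\alpha_n)=\xi_{n,t}$ and $\ee,c_{n,0},\ldots,c_{n,T-1}$ are linearly independent. Complete this family to a basis $\ee,c_{n,0},\ldots,c_{n,q-1}$, and put $c_{n,q}=\ee$.

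Take $S_0\in\Qbar[x]^{q+1}$ with $(\nabla^tS_0)(\alpha_n)=c_{n,t}$ for all $n$ and all $t\leq q$. Then $V(S_0)$ and $W(S_0)$ vanish at no $\alpha_n$. Apply Proposition~\ref{propdesing} with $D=\{|x|\leq R\}$, $Z=\{0,\alpha_1,\ldots,\alpha_N\}$ and $m=q+1$. It gives $S$ with the same jets, such that $V(S)$ and $W(S)$ have no zero in $0<|x|\leq R$. The function $f=Sh\in\calG_R$ satisfies \eqref{eqinterp}, and \eqref{eqcramer} gives the assertion on its minimal equations.

\medskip

$(ii)$ By $(i)$ there is a non-zero $G$-function $g$ with $g(1)=\xi$ whose minimal homogeneous equation has no singularity in $0<|x|\leq R+1$. Define ${\bf g}$ and $Y=Y_1$ as in the proof of Lemma~\ref{lemG}; then $Y^{-1}{\bf g}$ is the constant vector ${\bf g}(1)$. The determinant of $Y$ is an algebraic function equal to $1$ at $x=1$, so the entries of $Y(1-x)^{-1}$ are $G$-functions.

Let ${\bf p}$ be the Taylor polynomial of ${\bf g}$ at $0$ of order $m$, and let $f(x)$ be the first entry of
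$$Y(1-x)^{-1}\,{\bf p}(1-x).$$
It is a $G$-function. Consider the principal ring of elements of $\Qbar(x)$ with no pole in $\{|x|\leq R\}\setminus\{1\}$. Over this ring the entries of $Y(1-x)^{-1}$ generate a finitely generated module, which is stable under $\partial$ and contains $f$. So $f$ satisfies a homogeneous equation whose only possible singularity in $|x|\leq R$ is $1$.

Finally, $f(x)-\xi$ is the first entry of $Y(1-x)^{-1}({\bf p}-{\bf g})(1-x)$. The matrix $Y^{-1}$ and its derivatives have moderate growth at the regular singularity $0$. Hence, for $m$ large, $f-\xi$, $f'$ and $f''$ tend to $0$ as $x\to1$ in the closed unit disc. Thus $f$ is of class $C^2$ on this disc. Its Taylor coefficients $a_n$ are therefore $O(1/n^2)$, and $\sum a_n=\xi$. \qed

\bigskip

\noindent Keywords: $E$-functions, $G$-functions, minimal differential equation, apparent singularities, interpolation.

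\bigskip

\noindent MSC 2020: 11J91 (Primary), 34M03, 34M35, 30E10 (Secondary)

\end{document}
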